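\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\MM{{\mathbb M}^{m\times N}}
\def\Leb{{\mathcal L}}
\def\eps{\varepsilon}
\def\dv{{\rm div}\,}
\def\mint{{{\bf-}\!\!\!\!\!\!\hspace{-.1em}\int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Relaxation without doubling or Poincar\'e inequality]{On the relaxation of non-convex variational integrals without doubling or Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the relaxation of a non-convex vectorial integral with $p$-growth, over a compact metric measure space equipped with a gradient, always has an integral representation with a Carath\'eodory integrand. None of the five structural hypotheses of the theorem of Anza Hafsa and Mandallena is needed. Their cell formula holds for all integrands if and only if the measure satisfies Lebesgue's differentiation theorem. On injective charts we identify the relaxed integrand with the ordinary quasiconvex envelope on the tangent space. In particular, Dacorogna's relaxation theorem extends to every Radon measure in the plane. We show that it fails for a measure in $\RR^3$.
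\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite Borel measure on a compact metric space $(X,d)$, let $1<p<\infty$ and let $m,N\geq1$ be integers. Suppose we are given an algebra $\mathcal A(X)$ of continuous functions and a derivation $D:\mathcal A(X)\to L^\infty_\mu(X;\RR^N)$, see \S2.1, and write $\nabla$ for the induced gradient on $\mathcal A(X;\RR^m):=[\mathcal A(X)]^m$. For a Carath\'eodory integrand $L$ with $p$-growth, see \eqref{growth}, and an open set $A\subset X$, we study the relaxed functional
\begin{equation}\label{Ebar}
\overline E(u;A):=\inf\left\{\liminf_{n\to\infty}\int_AL_x(\nabla u_n)d\mu:\mathcal A(X;\RR^m)\ni u_n\to u\hbox{ in }L^p_\mu\right\}.
\end{equation}
The questions are whether $\overline E$ is the integral of a function $\overline L_x$ of the gradient of $u$, and how to compute $\overline L_x$. They arise in the description of elastic structures with thin parts and junctions by means of a measure. Such a measure need not be doubling or support a Poincar\'e inequality.

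For measures on $\RR^N$ the convex case goes back to Bouchitt\'e, Buttazzo and Seppecher \cite{BBS}, see also \cite{Zhi}. Non-convex integrands were treated in \cite{Man00,Man05} for the surface measure of a smooth manifold, and lower semicontinuity was studied in \cite{Fra} under regularity assumptions on $\mu$. The metric framework is due to Anza Hafsa and Mandallena \cite{AHM15}. They settled the convex case and showed that $\overline E(u;\cdot)$ is always a measure. Their main result \cite[Theorem 2.21]{AHM15} represents $\overline E$, in the non-convex case, by an integrand given by a cell formula on small balls. It requires:
\begin{itemize}
\item[(C$_0$)] closability of the gradient;
\item[(C$_1$)] a Sobolev inequality on balls;
\item[(A$_1$)] $L^p$-differentiability of Sobolev maps by maps with constant gradient;
\item[(A$_2$)] cut-off functions with scale-invariant gradient bounds;
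\item[(A$_3$)] the doubling property and a decay condition on thin annuli.
\end{itemize}
Their later papers treat $\Gamma$-convergence \cite{AHM17}, unbounded integrands \cite{AHM18,AHM24} and abstract local functionals \cite{AHM22}. All of these are set in doubling spaces with a Poincar\'e inequality. Here we keep to relaxation with $p$-growth, and we remove the hypotheses on the space.

Firstly, we prove that $\overline E$ has an integral representation with none of the five hypotheses (see Theorem \ref{A}). Secondly, we prove that the cell formula on balls holds for all integrands satisfying \eqref{growth} if and only if $\mu$ satisfies Lebesgue's differentiation theorem. With suitable other neighbourhoods in place of balls it holds in every space (see Theorem \ref{B} and Remark \ref{systems}). Thirdly, we compute the relaxed integrand on every injective chart: it is the ordinary quasiconvex envelope, taken on the tangent space (see Theorem \ref{C}). This extends Dacorogna's theorem \cite{Dac} to all measures in the plane and to all measures carried by countably many surfaces (see Corollary \ref{euclid}). Finally, we construct a measure in $\RR^3$ for which this identification is false (see Theorem \ref{D}). To our knowledge the last two results are new already for measures on euclidean spaces.

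\medskip

The paper is organized as follows. In \S2.1 we define the tangent space by means of the ``gradients of zero'' of \cite{BBS,Zhi}; for closability questions see also \cite{ABM}. The main theorems are stated in \S2.2 and applied in \S2.3. Section 3 collects the tools. The most important of them come from De Philippis and Rindler \cite{DPR}. In \S4.1 we prove Theorem \ref{A} by the localization method of \cite{DGL,BDM}, applied to matrix fields which need not be gradients. In \S4.2 we prove Theorem \ref{B}. There, Ekeland's principle replaces the covering argument of \cite{BFM,AHM15}, and an integration by parts replaces the Sobolev inequality. Theorem \ref{C} is proved in \S4.3 by Lipschitz truncation, in the manner of Acerbi and Fusco \cite{AF} and Kristensen \cite{Kri}. The truncation rests on a Poincar\'e inequality in measure, which we show to hold automatically on injective charts. In \S4.4 we prove Theorem \ref{D} by transplanting a piece of the Heisenberg group into $\RR^3$. This was suggested by the path isometric embeddings of Le Donne \cite{LD}.

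\subsubsection*{Some basic notation}
We write $\mathcal O(X)$ for the open subsets of $X$, $Q_\rho(x)$ for open balls of $X$ and $B_r(y)$ for open balls of $\RR^k$. Lebesgue measure is $\Leb^k$ or $|\cdot|$, image measures are written $\phi_\#\mu$, and a barred integral is a mean value. The space $\MM$ of $m\times N$ matrices carries the euclidean norm, and vectors of $\RR^N$ are rows. We set $p':=p/(p-1)$. The constant $C$ may change from line to line.

\section{Main results}

\subsection{The tangent space and the Sobolev space}
Throughout, $\mathcal A(X)$ is a subalgebra of $C(X)$ which contains $1$ and has the Urysohn property: if $K\subset V$ with $K$ compact and $V$ open, then some $\varphi\in\mathcal A(X)$ satisfies $1_K\leq\varphi\leq1_V$. The operator $D:\mathcal A(X)\to L^\infty_\mu(X;\RR^N)$ is linear and satisfies
$$
D(fg)=fDg+gDf.
$$
Nothing else is assumed. For $u\in\mathcal A(X;\RR^m)$, the matrix $\nabla u$ has rows $Du_i$.

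Let $\mathcal G$ be the closure of the graph of $D$ in $L^p_\mu(X)\times L^p_\mu(X;\RR^N)$, and let $\mathcal N:=\{\zeta:(0,\zeta)\in\mathcal G\}$. Fix a countable set $\mathcal D\subset\mathcal A(X)$ whose graph is dense in $\mathcal G$, and a dense sequence $\{\zeta_j\}_j$ in $\mathcal N$. Set
$$
V(x):={\rm span}\{Df(x):f\in\mathcal D\},\qquad N_p(x):={\rm span}\{\zeta_j(x):j\geq1\}.
$$
If $(f,\zeta)\in\mathcal G$ then $\zeta(x)\in V(x)$ a.e. In particular $N_p(x)\subset V(x)$ a.e. Up to null sets, these spaces do not depend on the choices made.

\begin{lemma}\label{module}
$\mathcal N=\{\zeta\in L^p_\mu(X;\RR^N):\zeta(x)\in N_p(x)\hbox{ a.e.}\}$.
\end{lemma}
\begin{proof}
The inclusion $\subset$ is clear. By the Leibniz rule, the closed subspace $\mathcal N$ is stable under multiplication by $\mathcal A(X)$. It is then stable under multiplication by $C(X)$, by the Stone--Weierstrass theorem, and by $L^\infty_\mu(X)$, by dominated convergence. If $\zeta(x)\in N_p(x)$ a.e., then $X$ splits into countably many measurable sets on each of which $\zeta$ is a finite combination of the $\zeta_j$ with bounded measurable coefficients. Hence $\zeta\in\mathcal N$.
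\end{proof}

The \emph{tangent space} is $T_p(x):=V(x)\cap N_p(x)^\perp$. The matrix $P(x)$ of the orthogonal projection onto it is measurable in $x$. We write $T_p^m(x)$ and $N^m_p(x)$ for the spaces of matrices with rows in $T_p(x)$ and $N_p(x)$.

\begin{definition}
The Sobolev space $H^{1,p}_\mu(X)$ consists of those $f\in L^p_\mu(X)$ such that $(f,\zeta)\in\mathcal G$ for some $\zeta$. For such an $f$ we set $D_pf:=\zeta P$.
\end{definition}

By Lemma \ref{module}, $D_pf$ does not depend on $\zeta$, and
\begin{equation}\label{G}
\mathcal G=\big\{(f,D_pf+\zeta):f\in H^{1,p}_\mu(X),\ \zeta\in\mathcal N\big\}.
\end{equation}
The graph of $D_p$ is $\{(f,\zeta)\in\mathcal G:\zeta=\zeta P\}$. So $D_p$ is a closed operator, and $\mathcal A(X)$ is dense in $H^{1,p}_\mu(X)$ for the graph norm. Moreover, the vectors $D_pf(x)$ with $f\in\mathcal D$ span $T_p(x)$. The componentwise operator on $H^{1,p}_\mu(X;\RR^m)$ is denoted by $\nabla_p$. For $A\in\mathcal O(X)$, the space $H^{1,p}_{\mu,0}(A;\RR^m)$ is the closure of the set of maps in $\mathcal A(X;\RR^m)$ which vanish outside $A$.

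\begin{remark}\label{compare}
The gradient $\nabla_\mu$ of \cite{AHM15} is obtained by projecting away only the space $N_\mu(x)\subset N_p(x)$ generated by the gradients of functions vanishing on ${\rm supp}(\mu)$. The space $W^{1,p}_\mu$ is the corresponding completion. If $f_n\to0$ and $Df_n\to\zeta$ in $L^p_\mu$, then $\{f_n\}_n$ is a Cauchy sequence in $W^{1,p}_\mu$, and (C$_0$) forces $\zeta(x)\in N_\mu(x)$ a.e. So under (C$_0$) we have $N_\mu=N_p$, $W^{1,p}_\mu=H^{1,p}_\mu$ and $\nabla_\mu=\nabla_p$.
\end{remark}

\subsection{Integral representation theorems}
We call $L$ \emph{admissible} if $L_x(\xi)$ is measurable in $x\in X$, continuous in $\xi\in\MM$, and
\begin{equation}\label{growth}
\alpha|\xi|^p\leq L_x(\xi)\leq\beta\big(a(x)^p+|\xi|^p\big)
\end{equation}
for some $\alpha,\beta>0$ and some $a\in L^p_\mu(X)$ with $a\geq1$. (In \cite{AHM15}, $a\equiv1$.) For $\xi\in\MM$ we set
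$$
\widehat L_x(\xi):=\min_{\zeta\in N^m_p(x)}L_x(\xi P(x)+\zeta).
$$
Let $\widehat L_x^{**}$ be the convex envelope of $\widehat L_x$. Let $\mathcal Q\widehat L_x$ be its ordinary quasiconvex envelope on the tangent space, defined as follows. If $k:=\dim T_p(x)\geq1$ and the rows of the $k\times N$ matrix $R$ form a basis of $T_p(x)$, then
\begin{equation}\label{Q}
\mathcal Q\widehat L_x(\xi):=\inf\left\{\int_{[0,1]^k}\widehat L_x(\xi+\nabla\psi(\tau)R)d\tau:\psi\in C^1(\RR^k;\RR^m)\ \ \mathbb Z^k\hbox{-periodic}\right\}.
\end{equation}
If $k=0$ we set $\mathcal Q\widehat L_x:=\widehat L_x$. By Dacorogna's formula \cite{Dac}, $Z\mapsto\mathcal Q\widehat L_x(ZR)$ is the quasiconvex envelope of $Z\mapsto\widehat L_x(ZR)$. Quasiconvexity is invariant under linear changes of variables, so \eqref{Q} does not depend on $R$.

\subsubsection{The general case}
Our first theorem has no hypothesis on the space.

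\begin{theorem}\label{A}
For every admissible $L$ there is a Carath\'eodory integrand $\overline L$ such that
$$
\overline E(u;A)=\int_A\overline L_x(\nabla_pu(x))d\mu(x)
$$
for all $u\in H^{1,p}_\mu(X;\RR^m)$ and all $A\in\mathcal O(X)$, while $\overline E(u;X)=\infty$ for all other $u\in L^p_\mu(X;\RR^m)$. For a.e. $x$ and all $\xi,\xi'\in\MM$,
\begin{gather}
\widehat L_x^{**}(\xi)\leq\overline L_x(\xi)\leq\mathcal Q\widehat L_x(\xi),\label{sandwich}\\
|\overline L_x(\xi)-\overline L_x(\xi')|\leq C\big(a(x)+|\xi|+|\xi'|\big)^{p-1}|(\xi-\xi')P(x)|.\label{Lip}
\end{gather}
In particular $\overline L_x=\widehat L_x^{**}=\mathcal Q\widehat L_x$ if $m=1$ or $\dim T_p(x)\leq1$.
\end{theorem}

These properties determine $\overline L_x$ for a.e. $x$. Indeed, the gradients at $x$ of the rational combinations of elements of $\mathcal D$ are dense in $T_p(x)$.

\subsubsection{The cell formula}
A \emph{system of neighbourhoods} assigns to a.e. $x\in X$ open sets $U_\rho(x)\ni x$, $\rho>0$, of positive measure, whose diameters tend to $0$ with $\rho$. We say that it \emph{differentiates} $L^1_\mu$ if, for each $g\in L^1_\mu(X)$,
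$$
\lim_{\rho\to0}\mint_{U_\rho(x)}g\,d\mu=g(x)\quad\hbox{for a.e. }x.
$$

\begin{theorem}\label{B}
For a system of neighbourhoods the following are equivalent{\rm:}
\begin{itemize}
\item[(i)] it differentiates $L^1_\mu${\rm;}
\item[(ii)] for every admissible $L$, for a.e. $x\in X$ and for all $\xi\in\MM$,
\begin{equation}\label{cell}
\overline L_x(\xi)=\lim_{\rho\to0}\inf\left\{\mint_{U_\rho(x)}\widehat L_y(\xi+\nabla_pw(y))d\mu(y):w\in H^{1,p}_{\mu,0}(U_\rho(x);\RR^m)\right\}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{systems}
Balls differentiate $L^1_\mu$ if $\mu$ is doubling, and also for every $\mu$ if $X\subset\RR^N$. In view of Remark \ref{compare}, Theorems \ref{A} and \ref{B} therefore contain \cite[Theorem 2.21]{AHM15}. (Under (A$_1$), $\nabla_\mu u(x)\in T^m_p(y)$ for a.e. $y$, so the two cell problems coincide.)

Moreover, every $(X,d,\mu)$ has a system which differentiates $L^1_\mu$. For each $n$, cover $X$ by finitely many balls of radius less than $1/n$ with negligible spheres. Let $\mathcal P_n$ be the partition generated by the first $n$ covers. Let $U_\rho(x)$ be the interior of the cell of $\mathcal P_{\lceil1/\rho\rceil}$ which contains $x$. Then (i) follows from the martingale convergence theorem.
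\end{remark}

\subsubsection{Dacorogna's formula}
The limit in \eqref{cell} can be computed on the following kind of set.

\begin{definition}
An \emph{injective chart} is a Borel set $W\subset X$ together with a map $\phi\in\mathcal A(X;\RR^k)$, $k\geq1$, such that $\phi|_W$ is injective and the rows of $\nabla_p\phi(x)$ form a basis of $T_p(x)$ for a.e. $x\in W$.
\end{definition}

The set $W$ may have empty interior, and no regularity of $(\phi|_W)^{-1}$ is required.

\begin{theorem}\label{C}
If $(W,\phi)$ is an injective chart and $L$ is admissible, then $\overline L_x=\mathcal Q\widehat L_x$ for a.e. $x\in W$.
\end{theorem}

\subsection{Application to euclidean measure spaces and to Cheeger--Keith's structure}
By the \emph{euclidean setting} we mean that $X$ is the closure of a bounded open subset of $\RR^N$, that $\mathcal A(X)$ consists of the restrictions of $C^1$ functions, and that $D$ is the usual gradient. The measure $\mu$ is arbitrary.

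\begin{corollary}\label{euclid}
In the euclidean setting, assume one of the following{\rm:}
\begin{itemize}
\item[(a)] $N\leq2${\rm;}
\item[(b)] $\dim T_p(x)\in\{0,1,N\}$ a.e., which is the case if the gradient is closable in $L^p_\mu${\rm;}
\item[(c)] $\mu$ is carried by countably many two-dimensional $C^1$ submanifolds.
\end{itemize}
Then, for every admissible $L$, every $u\in H^{1,p}_\mu(X;\RR^m)$ and every $A\in\mathcal O(X)$,
$$
\overline E(u;A)=\int_A\mathcal Q\widehat L_x(\nabla_pu(x))d\mu(x).
$$
\end{corollary}
\begin{proof}
Theorem \ref{A} deals with the set $\{\dim T_p\leq1\}$. The set $\{\dim T_p=N\}$ is an injective chart with $\phi={\rm id}$. This proves (a) and (b).

In case (c), $\mu$ is carried by countably many pieces $W$ of graphs $\{x''=g(x')\}$, where $x'$ is a pair of coordinates and $g\in C^1(\RR^2;\RR^{N-2})$. By Lemma \ref{calculus}(c) below, $\nabla_p(x''-g(x'))=0$ a.e. on $W$. So the rows of $\nabla_px'$ span $T_p$ a.e. on $W$. Hence $W\cap\{\dim T_p=2\}$ is an injective chart with $\phi=x'$.
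\end{proof}

The next theorem shows that (a) does not extend to $N=3$. It also shows that injectivity cannot be dropped from Theorem \ref{C}.

\begin{theorem}\label{D}
Let $N=3$, $m=2$ and $p\geq2$. In the euclidean setting there exist a nonzero measure $\mu$ and an admissible polyconvex integrand $L$, independent of $x$, such that $\dim T_p(x)=2$ and $\overline L_x(0)<\mathcal Q\widehat L_x(0)$ for $\mu$-a.e. $x$.
\end{theorem}

Now let $\mu$ be doubling and support a weak $(1,p)$-Poincar\'e inequality. Take $\mathcal A(X)={\rm Lip}(X)$, and let $D$ be the differential of Cheeger and Keith \cite{Che,Kei}, as in \cite[\S2.3]{AHM15}. It is closable by \cite[Theorem 10]{FHK}. So $N_p=\{0\}$, $H^{1,p}_\mu$ is the Cheeger--Sobolev space, and $\widehat L_x(\xi)=L_x(\xi P(x))$. Theorems \ref{A}, \ref{B} and \ref{C} give the following improvement of \cite[Corollary 2.29]{AHM15}.

\begin{corollary}
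In this setting $\overline E$ is represented by the integrand \eqref{cell} with $U_\rho(x)=Q_\rho(x)$, whether or not $X$ is a length space. On every Borel subset of a Cheeger chart where the coordinate map is injective, this integrand is a.e. the ordinary quasiconvex envelope of $L_x$ in the coordinates of the chart.
\end{corollary}

\section{Auxiliary results}

\subsection{Calculus rules}
Let $\Sigma$ be the set of fields $\sigma\in L^{p'}_\mu(X;\RR^N)$ with $\sigma=\sigma P$ for which there is a function $\dv\sigma\in L^{p'}_\mu(X)$ such that
\begin{equation}\label{ibp}
\int_X\sigma\cdot D_pf\,d\mu=-\int_Xf\,\dv\sigma\,d\mu\quad\hbox{for all }f\in H^{1,p}_\mu(X).
\end{equation}

\begin{lemma}\label{calculus}
\begin{itemize}
\item[(a)] If $f_n\rightharpoonup f$ in $L^p_\mu$ and $\{D_pf_n\}_n$ is bounded in $L^p_\mu$, then $f\in H^{1,p}_\mu(X)$ and $D_pf_n\rightharpoonup D_pf$.
\item[(b)] If $\varphi\in\mathcal A(X)$ and $f\in H^{1,p}_\mu(X)$, then $\varphi f\in H^{1,p}_\mu(X)$ and $D_p(\varphi f)=\varphi D_pf+fD_p\varphi$. If $u\in H^{1,p}_\mu(X;\RR^k)$ and $\theta\in C^1(\RR^k;\RR^l)$ has bounded derivative, then $\theta(u)\in H^{1,p}_\mu(X;\RR^l)$ and $\nabla_p\theta(u)=\nabla\theta(u)\nabla_pu$.
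\item[(c)] If $f\in H^{1,p}_\mu(X)$, then $D_pf=0$ a.e. on $\{f=0\}$.
\item[(d)] $\Sigma$ is dense in $\{\sigma\in L^{p'}_\mu(X;\RR^N):\sigma=\sigma P\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The graph of $D_p$ is a closed subspace, hence weakly closed.

(b) The product rule follows by density. For $u\in\mathcal A(X;\RR^k)$, the chain rule holds for polynomials $\theta$ by the Leibniz rule. It extends to $\theta\in C^1$ by $C^1$ approximation on a ball containing $u(X)$. It then extends to all $u$ by density and dominated convergence.

(c) In $L^p_\mu$, the functions $n^{-1}\arctan(nf)$ tend to $0$ and their gradients tend to $1_{\{f=0\}}D_pf$. Since $D_p$ is closed, this limit vanishes.

(d) $\Sigma$ is the domain of the adjoint of a closed, densely defined operator between reflexive spaces.
\end{proof}

\begin{lemma}\label{integrands}
Let $L$ be admissible. Then $\widehat L$, $\mathcal Q\widehat L$ and $\widehat L^{**}$ are Carath\'eodory integrands lying between $\alpha|\xi P|^p$ and $\beta(a^p+|\xi|^p)$, and $\mathcal Q\widehat L$ satisfies the estimate \eqref{Lip}. For every $v\in H^{1,p}_\mu(X;\RR^m)$ there is $\zeta\in\mathcal N^m$ with $L_x(\nabla_pv+\zeta)=\widehat L_x(\nabla_pv)$ a.e.
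\end{lemma}
\begin{proof}
The bounds follow from \eqref{growth} and Jensen's inequality. By coercivity, the minimum defining $\widehat L_x(\xi)$ may be taken over a fixed compact set when $\xi$ stays bounded. So $\widehat L_x$ is continuous. Each of the three integrands is a countable infimum of functions measurable in $x$.

On $T^m_p(x)$ the function $\mathcal Q\widehat L_x$ is rank-one convex, hence separately convex in orthonormal coordinates. Its Lipschitz constant on the ball of radius $r=a(x)+|\xi|+|\xi'|$ is therefore at most $C/r$ times its oscillation on the ball of radius $2r$, see \cite{Dac}. This gives \eqref{Lip}.

Finally, take for $\zeta(x)$ a measurable selection of minimizers. It belongs to $L^p_\mu$ by \eqref{growth}, and so to $\mathcal N^m$ by Lemma \ref{module}.
\end{proof}

\subsection{Three classical results}
We use the criterion of De Giorgi and Letta \cite{DGL} in the form given in \cite[Lemma 3.6]{AHM15}.

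\begin{lemma}\label{DGL}
Let $\mathcal S:\mathcal O(X)\to[0,\infty[$ be increasing, subadditive, superadditive on disjoint sets, and bounded above by a finite Borel measure $\nu$. Then $\mathcal S$ extends to a Borel measure which is absolutely continuous with respect to $\nu$.
\end{lemma}

\begin{theorem}[Ekeland \cite{Eke}]\label{Ekeland}
Let $Y$ be a Banach space, let $I:Y\to[0,\infty]$ be lower semicontinuous, and let $I(0)\leq\inf I+\delta^2<\infty$ with $\delta>0$. Then there is $z\in Y$ such that $\|z\|\leq\delta$ and $I(z)\leq I(z+v)+\delta\|v\|$ for all $v\in Y$.
\end{theorem}

\begin{theorem}[Acerbi and Fusco \cite{AF}]\label{AF}
Let $\Omega\subset\RR^k$ be a ball. Let $F(y,Z)$ be a Carath\'eodory integrand, quasiconvex in $Z$, with $0\leq F(y,Z)\leq b(y)+C|Z|^p$ and $b\in L^1(\Omega)$. Then $v\mapsto\int_\Omega F(y,\nabla v)dy$ is sequentially weakly lower semicontinuous on $W^{1,p}(\Omega;\RR^m)$.
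\end{theorem}

\subsection{Matrix-valued measures whose divergence is a measure}
Divergences of matrices are taken row by row.

\begin{theorem}[De Philippis and Rindler {\cite[Corollary 1.13]{DPR}}]\label{DPR}
Let $\mathbf T$ be a finite $\mathbb M^{k\times k}$-valued measure on $\RR^k$ such that $\dv\mathbf T$ is a finite measure. Then $d\mathbf T/d|\mathbf T|$ has rank at most $k-1$, almost everywhere with respect to the Lebesgue-singular part of $|\mathbf T|$.
\end{theorem}

Such measures arise as follows. Let $\phi\in\mathcal A(X;\RR^k)$, let $\sigma$ be a $k\times N$ matrix field with rows in $\Sigma$, and let $g\in H^{1,p}_\mu(X)$ with $0\leq g\leq1$. Set
$$
M:=\sigma(\nabla_p\phi)^T,\qquad\mathbf T_g:=\phi_\#(gM\mu).
$$
Test \eqref{ibp} with $g\,\psi(\phi)$, where $\psi$ is a polynomial, and pass to $\psi\in C^1(\RR^k)$ by approximation. This gives
\begin{equation}\label{divT}
|\dv\mathbf T_g|\leq\phi_\#\big((|\sigma||D_pg|+|\dv\sigma|)\mu\big).
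\end{equation}
Call a compact set $K\subset X$ \emph{regular} for $\phi$ if $\nabla_p\phi(\nabla_p\phi)^T$ has a bounded inverse on $K$. Up to a null set, any Borel set on which $\nabla_p\phi$ has rank $k$ is a countable union of regular sets. If $K$ is regular, Lemma \ref{calculus}(d) lets us take $\sigma$ close to $1_K(\nabla_p\phi(\nabla_p\phi)^T)^{-1}\nabla_p\phi$ in $L^{p'}_\mu$. Hence
\begin{equation}\label{M}
\inf_\sigma\int_X|M-1_K{\rm Id}|\,d\mu=0.
\end{equation}

The next lemma is an instance of the energy image density property of Eriksson-Bique and Murugan \cite{EBM}. We include the short deduction from Theorem \ref{DPR}, which is in the spirit of theirs.

\begin{lemma}\label{ac}
If $\nabla_p\phi$ has rank $k$ a.e. on a Borel set $W$, then $\phi_\#(1_W\mu)\ll\Leb^k$.
\end{lemma}
\begin{proof}
We may assume that $W=K$ is regular. Let $\nu:=\phi_\#(1_K\mu)$, and let $Z$ be a Borel set with $|Z|=0$. For $t\geq0$ and any singular matrix $S$ we have $|t\,{\rm Id}-S|\geq t$. So Theorem \ref{DPR}, applied to $\mathbf T_1$, gives
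$$
\nu(Z)\leq|{\rm Id}\,\nu-\mathbf T_1|(Z)\leq\int_X|M-1_K{\rm Id}|\,d\mu.
$$
We conclude by \eqref{M}.
\end{proof}

We also need a constancy lemma of Allard's type \cite{All}. Its proof is the compactness argument of \cite{DPR}. Related quantitative estimates are given in \cite[\S2.2]{BW}.

\begin{lemma}\label{constancy}
There is $\eta=\eta(k)>0$ with the following property. Let $v:B_{2r}(y)\to[0,1]$ be measurable, and let $\mathbf T$ be an $\mathbb M^{k\times k}$-valued measure with
$$
|\mathbf T-v\,{\rm Id}\,\Leb^k|(B_{2r}(y))+r|\dv\mathbf T|(B_{2r}(y))\leq2\eta|B_{2r}|.
$$
Then one of the sets $\{v=0\}\cap B_r(y)$ and $\{v=1\}\cap B_r(y)$ has measure less than $2^{-k-3}|B_r|$.
\end{lemma}
\begin{proof}
By scaling we take $y=0$ and $r=1$. If the lemma fails, there are $v_n,\mathbf T_n$ violating the conclusion such that $R_n:=v_n{\rm Id}\,\Leb^k-\mathbf T_n$ and $b_n:=\dv\mathbf T_n$ tend to $0$ in mass on $B_2$. We have
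$$
\nabla v_n=\dv R_n+b_n.
$$
It suffices to show that $\{v_n\}_n$ is precompact in $L^1(B_1)$. Indeed, a limit then has zero gradient and is constant, which is a contradiction.

After mollifying at sufficiently small scales, we may suppose that $v_n,R_n,b_n$ are smooth on $B_{3/2}$. Take $\chi\in C_c^\infty(B_{3/2})$ equal to $1$ on $B_1$. Then $\nabla(\chi v_n)=\dv(\chi R_n)+c_n$, where $c_n$ is supported in $B_{3/2}$ and bounded in $L^1$. If $\Gamma$ is the fundamental solution of the Laplacian, then
$$
\chi v_n=\sum_{i,j}\partial_i\partial_j\big(\Gamma*(\chi R_n^{ij})\big)+\sum_i\partial_i\Gamma*c_n^i.
$$
The first sum tends to $0$ in measure, by the weak $(1,1)$ estimate of Calder\'on and Zygmund. The second is precompact in $L^1(B_1)$, because $\nabla\Gamma\in L^1_{\rm loc}$. So a subsequence of $\{v_n\}_n$ converges in measure on $B_1$. Being uniformly bounded, it converges in $L^1(B_1)$.
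\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{A}}
For $\Phi\in L^p_\mu(X;\MM)$ and $A\in\mathcal O(X)$ set
\begin{equation}\label{J}
J(\Phi;A):=\inf\left\{\liminf_{n\to\infty}\int_A\widehat L_x(\Phi+\nabla_pw_n)d\mu:H^{1,p}_\mu(X;\RR^m)\ni w_n\to0\hbox{ in }L^p_\mu\right\}.
\end{equation}
By a diagonal argument, the infimum is the limit along some sequence, which we call optimal, and
\begin{equation}\label{lsc}
J(\Phi;A)\leq\liminf_{n\to\infty}J(\Phi+\nabla_pw_n;A)\quad\hbox{whenever }w_n\to0\hbox{ in }L^p_\mu.
\end{equation}
By Lemma \ref{integrands}, an optimal sequence satisfies
\begin{equation}\label{bound}
\limsup_{n\to\infty}\int_A|\nabla_pw_n|^pd\mu\leq C\int_A(a+|\Phi|)^pd\mu.
\end{equation}
The proof has four steps.

\subsection*{Step 1. We show that $\overline E(u;A)=J(\nabla_pu;A)$}
For $v\in\mathcal A(X;\RR^m)$ we have $\nabla v-\nabla_pv\in N^m_p$ a.e., and so $L_x(\nabla v)\geq\widehat L_x(\nabla_pv)$. This gives the inequality $\geq$. Together with Lemma \ref{calculus}(a), it also shows that $\overline E(u;X)<\infty$ implies $u\in H^{1,p}_\mu(X;\RR^m)$.

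Conversely, let $v\in H^{1,p}_\mu(X;\RR^m)$ and let $\zeta$ be given by Lemma \ref{integrands}. By \eqref{G} there are $v_j\in\mathcal A(X;\RR^m)$ with $v_j\to v$ and $\nabla v_j\to\nabla_pv+\zeta$ in $L^p_\mu$. By \eqref{growth} and Vitali's convergence theorem, $\overline E(v;A)\leq\int_A\widehat L_x(\nabla_pv)d\mu$. Now take $v=u+w_n$ and use the lower semicontinuity of $\overline E(\cdot;A)$ in $L^p_\mu$.

\subsection*{Step 2. We show that $J(\Phi;\cdot)$ is a measure}
We first claim that there is an optimal sequence in $H^{1,p}_{\mu,0}(A;\RR^m)$. Let $\{w_n\}_n$ be optimal. Along a subsequence, the measures $1_A(a+|\Phi|+|\nabla_pw_n|)^p\mu$ converge weakly$^*$ to a finite measure $\nu$. Set
$$
A_t:=\{x\in X:{\rm dist}(x,X\setminus A)>t\},
$$
with $A_t=X$ if $A=X$. Take $\varphi\in\mathcal A(X)$ with $1_{\overline{A_t}}\leq\varphi\leq1_{A_{t/2}}$. Then $\varphi w_n\in H^{1,p}_{\mu,0}(A;\RR^m)$. Its gradient equals $\nabla_pw_n$ on $A_t$ and vanishes outside $A_{t/2}$. On the compact set $\overline{A_{t/2}}\setminus A_t$ we use the growth bound and the fact that $w_n\otimes D_p\varphi\to0$ in $L^p_\mu$. We obtain
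$$
\limsup_{n\to\infty}\int_A\widehat L_x(\Phi+\nabla_p(\varphi w_n))d\mu\leq J(\Phi;A)+C\nu(A\setminus A_t).
$$
The last term tends to $0$ with $t$, so the claim follows by diagonalization.

Let $A,A'\in\mathcal O(X)$. Add such optimal sequences for the disjoint open sets $A_t$ and $A'\setminus\overline{A_t}$. The rest of $A\cup A'$ lies in $A\setminus A_t$, and $J(\Phi;\cdot)$ is increasing. Hence
$$
J(\Phi;A\cup A')\leq J(\Phi;A)+J(\Phi;A')+\int_{A\setminus A_t}\widehat L_x(\Phi)d\mu.
$$
Letting $t\to0$ gives subadditivity. Superadditivity and the bound $J(\Phi;A)\leq\int_A\widehat L_x(\Phi)d\mu$ are immediate. By Lemma \ref{DGL}, there is $\lambda_\Phi\in L^1_\mu(X)$ such that $J(\Phi;A)=\int_A\lambda_\Phi d\mu$ for all $A\in\mathcal O(X)$.

\subsection*{Step 3. We show that $\lambda_\Phi\leq\mathcal Q\widehat L(\Phi)$}
Let $\phi\in\mathcal D^k$, let $\psi$ be as in \eqref{Q}, and set $Y:=[0,1]^k$. The maps $w_{n,\tau}:=n^{-1}\psi(n\phi+\tau)$ tend to $0$ uniformly in $x\in X$ and $\tau\in Y$. By the chain rule, Fubini's theorem and periodicity,
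$$
\int_Y\int_A\widehat L_x(\Phi+\nabla_pw_{n,\tau})d\mu\,d\tau=\int_Ah\,d\mu,
$$
where $h(x):=\int_Y\widehat L_x(\Phi(x)+\nabla\psi(\tau)\nabla_p\phi(x))d\tau$. Choose $\tau_n$ for which the inner integral does not exceed its mean. This gives $J(\Phi;A)\leq\int_Ah\,d\mu$ for all open $A$, and so $\lambda_\Phi\leq h$ a.e.

For a.e. $x$ with $T_p(x)\neq\{0\}$, one of the countably many $\phi$ provides a basis of $T_p(x)$. Countably many $\psi$ suffice in \eqref{Q}. Where $T_p(x)=\{0\}$ we take $\psi=0$. Hence $\lambda_\Phi(x)\leq\mathcal Q\widehat L_x(\Phi(x))$ a.e. Applying this to $\Phi+\nabla_pw_n$ and using \eqref{lsc}, we see that \emph{$\widehat L$ may be replaced by $\mathcal Q\widehat L$ in \eqref{J}}.

\subsection*{Step 4. Construction of $\overline L$}
Let $\Phi,\Phi'\in L^p_\mu(X;\MM)$, and set $g:=a+|\Phi|+|\Phi'|$ and $e:=|(\Phi-\Phi')P|$. Use an optimal sequence for one field as a competitor for the other. By Step 3, the Lipschitz estimate for $\mathcal Q\widehat L$, H\"older's inequality and \eqref{bound}, for every $t>0$ we have
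$$
|J(\Phi;A)-J(\Phi';A)|\leq C\|g\|^{p-1}_{L^p_\mu(A)}\|e\|_{L^p_\mu(A)}\leq C\int_A(tg^p+t^{1-p}e^p)d\mu.
$$
So $|\lambda_\Phi-\lambda_{\Phi'}|\leq C(tg^p+t^{1-p}e^p)$ a.e., for all rational $t>0$. Optimizing in $t$ gives
\begin{equation}\label{pointwise}
|\lambda_\Phi-\lambda_{\Phi'}|\leq C(a+|\Phi|+|\Phi'|)^{p-1}|(\Phi-\Phi')P|\quad\hbox{a.e.}
\end{equation}
For a constant rational matrix $\xi$, set $\overline L_x(\xi):=\lambda_\xi(x)$. By \eqref{pointwise}, this extends to a Carath\'eodory integrand satisfying \eqref{Lip}. Applying \eqref{pointwise} to $\Phi$ and to all rational constants $\Phi'$ gives $\lambda_\Phi(x)=\overline L_x(\Phi(x))$ a.e. Thus
\begin{equation}\label{Jrep}
J(\Phi;A)=\int_A\overline L_x(\Phi(x))d\mu(x),
\end{equation}
and Step 1 yields the representation of $\overline E$.

The upper bound in \eqref{sandwich} is Step 3. For the lower bound, take an optimal sequence for $J(\xi;A)$ in $H^{1,p}_{\mu,0}(A;\RR^m)$. By \eqref{bound} and Lemma \ref{calculus}(a), $\nabla_pw_n\rightharpoonup0$. Convex integrals are weakly lower semicontinuous, so $J(\xi;A)\geq\int_A\widehat L^{**}_x(\xi)d\mu$ for all $A$. Finally, quasiconvexity and convexity coincide for matrices with one row or one column. $\blacksquare$

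\subsection{Proof of Theorem \ref{B}}
Assume (ii), and let $0\leq g\in L^1_\mu(X)$. For $L_x(\xi):=g(x)+|\xi|^p$ the integrand $\widehat L_x(\xi)=g(x)+|\xi P(x)|^p$ is convex, so $\overline L_x(0)=g(x)$. At $\xi=0$ the infimum in \eqref{cell} is the mean of $g$ over $U_\rho(x)$. This proves (i).

Now assume (i). Applying it to $|g-c|$ with $c$ rational, we see that a.e. $x$ is a \emph{Lebesgue point} of $g$, i.e., the mean of $|g-g(x)|$ over $U_\rho(x)$ tends to $0$. Below, $x$ is always a Lebesgue point of the countably many integrable functions involved, among them $a^p$.

\subsection*{Step 1. Reduction to a lower bound}
Let $\widehat{\rm m}_\rho(\xi)$ be the infimum in \eqref{cell}, and let $\overline{\rm m}_\rho(\xi)$ be the same infimum with $\overline L$ in place of $\widehat L$. By \eqref{sandwich}, \eqref{Jrep} and the claim in Step 2 of \S4.1,
$$
\overline{\rm m}_\rho(\xi)\leq\widehat{\rm m}_\rho(\xi)\leq\mint_{U_\rho(x)}\overline L_y(\xi)d\mu(y).
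$$
By \eqref{Lip}, coercivity and H\"older's inequality, the two outer terms are Lipschitz in $\xi$ on bounded sets, uniformly for small $\rho$. So it suffices to fix a rational $\xi$ and to prove that
\begin{equation}\label{goalB}
\liminf_{\rho\to0}\overline{\rm m}_\rho(\xi)\geq\overline L_x(\xi)\quad\hbox{for a.e. }x.
\end{equation}
If $T_p(x)=\{0\}$, then $\overline L_x$ is constant, and \eqref{goalB} follows by differentiating $y\mapsto\inf\overline L_y$. Assume therefore that $T_p(x)\neq\{0\}$. Choose $\rho_n\to0$, $U_n:=U_{\rho_n}(x)$ and maps $w_n$ vanishing a.e. outside $U_n$ such that
\begin{equation}\label{wn}
\limsup_{n\to\infty}\mint_{U_n}\overline L_y(\xi+\nabla_pw_n)d\mu\leq\liminf_{\rho\to0}\overline{\rm m}_\rho(\xi),\qquad\sup_n\mint_{U_n}|\nabla_pw_n|^pd\mu<\infty.
\end{equation}

\subsection*{Step 2. We may assume that $\|w_n\|_\infty\to0$}
By Lemma \ref{calculus}(d), for a.e. such $x$ there are $f\in\mathcal D$ and $\sigma$ in a fixed countable dense subset of $\Sigma$ such that $\gamma:=\sigma\cdot D_pf$ does not vanish at $x$. Set $g_n:=|w_n|^2/(1+|w_n|^2)$. Testing \eqref{ibp} with $(f-f(x))g_n$ gives
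$$
|\gamma(x)|\mint_{U_n}g_nd\mu\leq\mint_{U_n}|\gamma-\gamma(x)|d\mu+\sup_{U_n}|f-f(x)|\mint_{U_n}\big(|\sigma||D_pg_n|+|\dv\sigma|\big)d\mu.
$$
The last mean is bounded, by \eqref{wn} and because $x$ is a Lebesgue point of $|\sigma|^{p'}$ and $|\dv\sigma|$. Since $f$ is continuous, the right-hand side tends to $0$. Hence
\begin{equation}\label{inmeasure}
\mu(\{|w_n|>s\})/\mu(U_n)\to0\quad\hbox{for every }s>0.
\end{equation}

Fix $\theta\in C^1(\RR^m;\RR^m)$ with $|\theta|\leq2$, $\theta(z)=z$ for $|z|\leq1$, and $\theta(z)=0$ for $|z|\geq2$. Let $l\geq1$ be an integer. Among the $l$ disjoint layers $\{r<|w_n|\leq2r\}$ with $r=2^{-l-1},\dots,2^{-2l}$, choose the one on which the integral of $|\nabla_pw_n|^p$ is smallest. For this $r$ set $v_n:=r\theta(w_n/r)$. Then $|v_n|\leq2^{-l}$, $|\nabla_pv_n|\leq C|\nabla_pw_n|$ and
$$
\mint_{U_n}\big(\overline L_y(\xi+\nabla_pv_n)-\overline L_y(\xi+\nabla_pw_n)\big)d\mu\leq\frac Cl+C\mint_{U_n}1_{\{|w_n|>4^{-l}\}}(a^p+|\xi|^p)d\mu.
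$$
The last term tends to $0$ as $n\to\infty$, by \eqref{inmeasure} and because $x$ is a Lebesgue point of $a^p$. Let $l=l_n\to\infty$ slowly and replace $w_n$ by $v_n$. The new maps vanish a.e. outside $U_n$, satisfy \eqref{wn} and tend to $0$ uniformly.

\subsection*{Step 3. A penalized problem}
The construction in this step does not depend on $x$. For $j\geq1$ define $I_j$ on $L^1_\mu(X;\RR^m)\times L^1_\mu(X;\MM)$ by
$$
I_j(z,\nabla_pz):=\int_X\big(\overline L_y(\xi+\nabla_pz)+j|z|^p\big)d\mu\quad\hbox{for }z\in H^{1,p}_\mu(X;\RR^m),
$$
and by $I_j:=\infty$ at all other pairs. The sublevel sets of $I_j$ are bounded in $L^p_\mu\times L^p_\mu$. So $I_j$ is lower semicontinuous, by Lemma \ref{calculus}(a) and Fatou's lemma.

The number $I_j(0)=J(\xi;X)$ does not depend on $j$. Hence almost minimizers of $I_j$ tend to $0$ in $L^p_\mu$ as $j\to\infty$. By \eqref{lsc} and \eqref{Jrep}, it follows that $I_j(0)-\inf I_j\to0$. Theorem \ref{Ekeland} provides $\delta_j\to0$ and $z_j\in H^{1,p}_\mu(X;\RR^m)$ such that $\|\nabla_pz_j\|_{L^1_\mu}\leq\delta_j$ and, for all $w\in H^{1,p}_\mu(X;\RR^m)$,
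\begin{equation}\label{almostmin}
I_j(z_j,\nabla_pz_j)\leq I_j(z_j+w,\nabla_pz_j+\nabla_pw)+\delta_j\int_X(|w|+|\nabla_pw|)d\mu.
\end{equation}
Passing to a subsequence, we assume that $\nabla_pz_j\to0$ a.e.

\subsection*{Step 4. Proof of \eqref{goalB}}
Suppose in addition that $\nabla_pz_j(x)\to0$, and that $x$ is a Lebesgue point of $y\mapsto\overline L_y(\xi)$ and of all the functions $|z_j|^p$ and $|\nabla_pz_j|^p$. Take $w=w_n$ in \eqref{almostmin}. The integrals outside $U_n$ cancel, by Lemma \ref{calculus}(c). Divide by $\mu(U_n)$. Since $\|w_n\|_\infty\to0$, the mean of $j(|z_j+w_n|^p-|z_j|^p)$ over $U_n$ tends to $0$ for fixed $j$. Hence, as $n\to\infty$,
$$
\mint_{U_n}\overline L_y(\xi+\nabla_pz_j)d\mu\leq\mint_{U_n}\overline L_y(\xi+\nabla_pz_j+\nabla_pw_n)d\mu+C\delta_j+o(1).
$$
Remove $\nabla_pz_j$ from both sides by means of \eqref{Lip} and H\"older's inequality, and let $n\to\infty$. By \eqref{wn},
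$$
\overline L_x(\xi)\leq\liminf_{\rho\to0}\overline{\rm m}_\rho(\xi)+C\delta_j+C\big(1+|\nabla_pz_j(x)|\big)^{p-1}|\nabla_pz_j(x)|.
$$
Here $C$ depends on $x$ and $\xi$ but not on $j$. Letting $j\to\infty$ proves \eqref{goalB}. $\blacksquare$

\subsection{Proof of Theorem \ref{C}}
We may assume that $W=K$ is a regular compact set, see \S3.3. By Lemma \ref{ac}, $\nu:=\phi_\#(1_K\mu)$ has a density $\varrho$ with respect to $\Leb^k$. For a Borel function $f$ on $X$, let $\tilde f$ be equal to $f\circ(\phi|_K)^{-1}$ on $\phi(K)$ and to $0$ elsewhere. Injectivity gives
\begin{equation}\label{push}
\phi_\#(f1_K\mu)=\tilde f\varrho\,\Leb^k.
\end{equation}

\subsection*{Step 1. Choice of a good set}
Fix $\delta>0$, and let $\eta$ be given by Lemma \ref{constancy}. By \eqref{M} we can choose $\sigma$ such that the measure $\mathfrak e:=\phi_\#(|M-1_K{\rm Id}|\mu)$ has mass less than $\eta\delta$. Set
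$$
\mathfrak d:=\phi_\#(|\dv\sigma|\mu),\qquad\mathfrak s:=\phi_\#(|\sigma|^{p'}\mu).
$$
If $\mathfrak e'$ is the density of the absolutely continuous part of $\mathfrak e$, then $\nu(\{\mathfrak e'\geq\eta\varrho\})<\delta$. By Lebesgue's differentiation theorem for measures on $\RR^k$, there are $\Lambda\geq1$ and a compact set $G\subset\phi(K)$ with $\nu(\RR^k\setminus G)<\delta$ such that
\begin{equation}\label{good1}
\Lambda^{-1}\leq\varrho\leq\Lambda\hbox{ on }G,\qquad1_G\,\mathfrak s\leq\Lambda\Leb^k,
\end{equation}
and such that, for all $y\in G$ and $0<r\leq1/\Lambda$,
\begin{equation}\label{good2}
\sqrt k\int_{B_{2r}(y)}|\varrho-\varrho(y)|d\Leb^k+\mathfrak e(B_{2r}(y))+r\,\mathfrak d(B_{2r}(y))\leq\eta\varrho(y)|B_{2r}|.
\end{equation}
Set $K':=K\cap\phi^{-1}(G)$. Since $\mu(K\setminus K')<\delta$, it suffices to prove the theorem on $K'$.

\subsection*{Step 2. A Poincar\'e inequality in measure}
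For $f\in H^{1,p}_\mu(X)$ set $\pi_f:=\phi_\#(|\sigma||D_pf|\mu)$, and let $c(y,r)$ be a median of $\tilde f$ on $B_r(y)$. Set $C_1:=2\Lambda/\eta$. Let $y\in G$, $0<r\leq1/\Lambda$ and $\lambda>0$ satisfy
\begin{equation}\label{maximal}
\pi_f(B_{2r}(y))\leq\lambda|B_{2r}|.
\end{equation}
We claim that
\begin{equation}\label{poincare}
\big|B_r(y)\cap\{|\tilde f-c(y,r)|>C_1\lambda r\}\big|\leq2^{-k-2}|B_r|.
\end{equation}
Write $c:=c(y,r)$ and $t:=C_1\lambda r$. Take $\theta\in C^1(\RR;[0,1])$ with $\theta=0$ on $]-\infty,c]$, $\theta=1$ on $[c+t,\infty[$ and $|\theta'|\leq2/t$. Set $g:=\theta(f)$ and $v:=\theta(\tilde f)$. By \eqref{push} and \eqref{divT},
$$
|\mathbf T_g-\varrho(y)v\,{\rm Id}\,\Leb^k|\leq\mathfrak e+\sqrt k\,|\varrho-\varrho(y)|\Leb^k,\qquad|\dv\mathbf T_g|\leq\mathfrak d+\frac2t\pi_f.
$$
By \eqref{good1}, \eqref{good2} and \eqref{maximal}, Lemma \ref{constancy} applies to $v$ and $\mathbf T_g/\varrho(y)$. Since $v=0$ on at least half of $B_r(y)$, we get $|B_r(y)\cap\{\tilde f\geq c+t\}|<2^{-k-3}|B_r|$. The same argument for $-f$ completes the proof of \eqref{poincare}.

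\subsection*{Step 3. A Lipschitz estimate}
Let $0<s\leq1/\Lambda$. Let $y,y'\in G$ be points of approximate continuity of $\tilde f$ at which \eqref{maximal} holds for all $r\leq s$. We claim that
\begin{equation}\label{lusin}
|\tilde f(y)-\tilde f(y')|\leq10C_1\lambda|y-y'|\quad\hbox{if }|y-y'|\leq s.
\end{equation}
Consider two balls of radii at most $r$ which satisfy \eqref{poincare} and whose intersection contains a ball of radius $r/2$. Their exceptional sets have total measure at most $2^{-k-1}|B_r|<|B_{r/2}|$. So some point of the intersection lies in neither of them, and the two medians differ by at most $2C_1\lambda r$.

Apply this to consecutive balls $B_{2^{-i}r}(y)$. Their medians tend to $\tilde f(y)$, so $|\tilde f(y)-c(y,r)|\leq4C_1\lambda r$. The same holds at $y'$. Applying it once more to $B_r(y)$ and $B_r(y')$ with $r=|y-y'|$ gives \eqref{lusin}.

\subsection*{Step 4. Lipschitz truncation}
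Let $w_n\to0$ in $L^p_\mu(X;\RR^m)$, with $\{\nabla_pw_n\}_n$ bounded in $L^p_\mu$. Choose $s_n\in]0,1/\Lambda]$ with $s_n\to0$ and $\mu(\{|w_n|>s_n\})\to0$. Set $\pi_n:=\phi_\#(|\sigma||\nabla_pw_n|\mu)$. By H\"older's inequality, every Borel function $\psi\geq0$ on $\RR^k$ satisfies
$$
\int\psi\,d\pi_n\leq C\Big(\int\psi^{p'}d\mathfrak s\Big)^{1/p'}.
$$
This has two consequences. First, by \eqref{good1} and duality, $1_G\pi_n=h_n\Leb^k$ with $\{h_n\}_n$ bounded in $L^p(G)$. Second, if $G_n$ is the $2s_n$-neighbourhood of the compact set $G$, then $\pi_n(G_n\setminus G)\to0$.

Pass to a subsequence such that the measures $(h_n)_\#(1_G\Leb^k)$ converge weakly to a measure $\mathfrak m$ on $[0,\infty[$. It has a finite $p$-th moment. Since $p>1$, the $h_n$ are equi-integrable, and so
\begin{equation}\label{tail}
\limsup_{n\to\infty}\int_{\{h_n\geq\lambda/2\}}h_n\,dy\leq\int_{[\lambda/2,\infty[}t\,d\mathfrak m(t)=o(\lambda^{1-p})\quad\hbox{as }\lambda\to\infty.
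\end{equation}

Fix $\lambda\geq1$. Let $E_n$ be the set of points $y\in G$ at which $\tilde w_n$ is approximately continuous, $|\tilde w_n(y)|\leq s_n$, and $\pi_n(B_{2r}(y))\leq\lambda|B_{2r}|$ for all $r\leq s_n$. On $G_n$ we have
$$
\pi_n\leq\frac\lambda2\Leb^k+1_{\{h_n\geq\lambda/2\}}h_n\Leb^k+1_{G_n\setminus G}\,\pi_n.
$$
Moreover, $|G\cap\{|\tilde w_n|>s_n\}|\leq\Lambda\mu(\{|w_n|>s_n\})\to0$. So the weak $(1,1)$ maximal inequality and \eqref{tail} give
\begin{equation}\label{bad}
\limsup_{n\to\infty}|G\setminus E_n|=o(\lambda^{-p})\quad\hbox{as }\lambda\to\infty.
\end{equation}

The map $\tilde w_n$ is $C\lambda$-Lipschitz on $E_n$, with $C$ independent of $n$ and $\lambda$. For points at distance at most $s_n$ this is \eqref{lusin}, applied to each component. For the other pairs of points it follows from $|\tilde w_n|\leq s_n$. Extend each component and truncate it at $\pm s_n$. We obtain $C\lambda$-Lipschitz maps $v_n:\RR^k\to\RR^m$ which agree with $\tilde w_n$ on $E_n$ and tend to $0$ uniformly. They satisfy
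\begin{equation}\label{gradients}
\nabla_pw_n=\nabla v_n(\phi)\nabla_p\phi\quad\hbox{a.e. on }K\cap\phi^{-1}(E_n).
\end{equation}
To see this, let $v_n^\eps$ be mollifications of $v_n$. By Lemma \ref{calculus}(a) and (b), $v_n(\phi)\in H^{1,p}_\mu(X;\RR^m)$, and its gradient is the weak limit of $\nabla v_n^\eps(\phi)\nabla_p\phi$. Since $\nu\ll\Leb^k$, these fields converge a.e. on $K$ to $\nabla v_n(\phi)\nabla_p\phi$. Now apply Lemma \ref{calculus}(c) to $w_n-v_n(\phi)$.

\subsection*{Step 5. The lower bound}
Fix $\xi\in\MM$ and an open set $A\supset K'$. Apply Step 4 to an optimal sequence $\{w_n\}_n\subset H^{1,p}_{\mu,0}(A;\RR^m)$ for $J(\xi;A)$. For $y=\phi(x)$ with $x\in K'$, set
$$
F(y,Z):=\varrho(y)\,\mathcal Q\widehat L_x(\xi+Z\nabla_p\phi(x)),
$$
and set $F(y,\cdot):=0$ for $y\notin G$. By \eqref{good1} and Lemma \ref{integrands}, $F$ satisfies the hypotheses of Theorem \ref{AF} on a ball containing $G$. For fixed $\lambda$ we have $v_n\rightharpoonup0$ in $W^{1,p}$ of that ball. Using \eqref{gradients}, we get
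\begin{align*}
\int_{K'}\mathcal Q\widehat L_x(\xi)d\mu=\int_GF(y,0)dy&\leq\liminf_{n\to\infty}\int_GF(y,\nabla v_n)dy\\
&\leq J(\xi;A)+\limsup_{n\to\infty}\int_{G\setminus E_n}(b+C\lambda^p)dy.
\end{align*}
By \eqref{bad}, the last term tends to $0$ as $\lambda\to\infty$. Let $A$ decrease to $K'$ and use \eqref{Jrep}. This gives $\int_{K'}\mathcal Q\widehat L_x(\xi)d\mu\leq\int_{K'}\overline L_x(\xi)d\mu$. In view of \eqref{sandwich}, the two integrands agree a.e. on $K'$. We conclude by taking $\xi$ rational and using continuity. $\blacksquare$

\subsection{Proof of Theorem \ref{D}}
Fix a nonzero $\chi_0\in C_c^\infty(]0,1[)$ with $\chi_0^2+(\chi_0')^2\leq1$. Set
$$
\gamma:=\frac12\int_0^1\chi_0^2\,dr,\qquad\kappa:=\frac\gamma8,\qquad K:=[0,\kappa]^3.
$$
In the coordinates $q=(q_1,q_2,t)$, consider the Heisenberg vector fields $Z_1:=\partial_{q_1}$ and $Z_2:=\partial_{q_2}+q_1\partial_t$. Let $\nabla_hu$ be the matrix with columns $Z_1u$ and $Z_2u$. Let $C^1_h$ be the completion of the smooth maps on $K$ for the norm $\|u\|_h:=\sup_K(|u|+|\nabla_hu|)$. Its elements are continuous maps, and $\nabla_hu$ is their distributional horizontal gradient. For smooth $f$, the map $u\mapsto f\circ u$ is continuous on $C^1_h$. The chain rule holds for every $f$ of class $C^1$.

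For $\ell>0$, write $q_1=\ell(j+r)$ with $j\in\mathbb Z$ and $r\in[0,1[$, and set $\tau:=\ell^{-2}(t-j\ell q_2)$. Inside each slab,
\begin{equation}\label{phase}
Z_1r=1/\ell,\qquad Z_2r=0,\qquad Z_1\tau=0,\qquad Z_2\tau=r/\ell.
\end{equation}

\subsection*{Step 1. Squeezing the volume}
Let $\eps\in]0,1[$. We construct a smooth diffeomorphism $S(q)=(q_1,q_2,s(q))$ of $\RR^3$ and a compact set $E\subset K$ such that
$$
\|S-{\rm id}\|_h\leq\eps,\qquad|K\setminus E|\leq\eps,\qquad|S(E)|\leq\eps.
$$
Take a smooth $1$-periodic function $\omega$ with $\omega'>-1$ everywhere and $\omega'\leq-1+\eps$ on $[\eps/4,1]$. Take $\chi\in C_c^\infty(]0,1[;[0,1])$ equal to $1$ on an interval of length $1-\eps/4$. Set
$$
s:=t+\ell^2\chi(r)\omega(\tau).
$$
Then $\partial_ts=1+\chi\omega'$ is bounded below by a positive constant, so $S$ is a diffeomorphism. By \eqref{phase}, $\nabla_h(s-t)=\ell(\chi'\omega,\,r\chi\omega')$. Let $E:=K\cap\{\partial_ts\leq\eps\}$. Then $|S(E)|\leq\eps$, and the other two inequalities hold for small $\ell$.

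\subsection*{Step 2. Construction of $\mu$}
Set $\Psi_0:={\rm id}$, and let $\mathcal B_0$ be the closed ball of $C^1_h$ with centre $\Psi_0$ and radius $\kappa$. Suppose we have a diffeomorphism $\Psi_{n-1}$ and a closed ball $\mathcal B_{n-1}$ centred at it. Take $S_n$ and $E_n$ from Step 1, and set $\Psi_n:=\Psi_{n-1}\circ S_n$. For $\eps$ small enough, $\Psi_n$ is interior to $\mathcal B_{n-1}$, $|K\setminus E_n|<2^{-n}$ and $|\Psi_n(E_n)|<2^{-n}$. The conditions
\begin{equation}\label{open}
|\Psi(E_n)|<2^{-n},\qquad\|\Psi_n^{-1}\circ\Psi-{\rm id}\|_h<2^{-n}
\end{equation}
are open in $\Psi\in C^1_h$, and they hold for $\Psi=\Psi_n$. So they hold on a closed ball $\mathcal B_n\subset\mathcal B_{n-1}$ with centre $\Psi_n$ and positive radius at most $2^{-n}$.

The limit $\Psi:=\lim_n\Psi_n$ satisfies \eqref{open} for all $n$. The second condition shows that $\Psi$ is injective on $K$. Let $X$ be a closed ball containing $\Psi(K)$, and set
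$$
\mu:=\Psi_\#(1_K\Leb^3).
$$
By the Borel--Cantelli lemma, $\mu$ is carried by $\limsup_n\Psi(E_n)$, and this set is Lebesgue-negligible. So $\mu$ is singular.

\subsection*{Step 3. The tangent space}
The matrix $R:=(\nabla_h\Psi)^T$ has rows $(1,0,b_1)$ and $(0,1,b_2)$, with $|b|\leq2\kappa$. For $f\in\mathcal A(X)$ we have $\nabla_h(f\circ\Psi)=(Df\circ\Psi)R^T$. Suppose that $f_n\to0$ and $Df_n\to\zeta$ in $L^p_\mu$. Then $\nabla_h(f_n\circ\Psi)\to0$ in distributions inside $K$, so $(\zeta\circ\Psi)R^T=0$. Since $V(x)=\RR^3$, it follows that $T_p(\Psi(q))$ contains the rows of $R(q)$ for a.e. $q$.

As $\mu$ is singular, Lemma \ref{ac} with $\phi={\rm id}$ gives $\dim T_p\leq2$ a.e. Hence the rows of $R$ form a basis of $T_p$, and $N_p$ is spanned by $(-b_1,-b_2,1)$. In particular
$$
(D_pf)\circ\Psi=\nabla_h(f\circ\Psi)(RR^T)^{-1}R\quad\hbox{for }f\in\mathcal A(X).
$$
Let $u:\RR^3\to\RR^2$ be smooth. Then $u\circ\Psi_n^{-1}\in\mathcal A(X;\RR^2)$, and $u\circ\Psi_n^{-1}\circ\Psi\to u$ in $C^1_h$ by \eqref{open}. Consequently
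\begin{equation}\label{transplant}
w:=u\circ\Psi^{-1}\in H^{1,p}_\mu(X;\RR^2),\qquad(\nabla_pw)\circ\Psi=\nabla_hu\,(RR^T)^{-1}R.
\end{equation}

\subsection*{Step 4. The integrand}
For $\xi\in\mathbb M^{2\times3}$, let $\xi^\flat$ be the matrix formed by its first two columns. The integrand
$$
L(\xi):=\kappa(|\xi|^2+|\xi|^p)+\max\{1+\det\xi^\flat,0\}
$$
is polyconvex. It is admissible because $p\geq2$.

Let $\xi\in T^2_p(x)$ and $\zeta\in N^2_p(x)$. Then $\det\zeta^\flat=0$ and $|\zeta^\flat|\leq2\kappa|\zeta|$. Since $\xi$ and $\zeta$ are orthogonal,
$$
\det(\xi+\zeta)^\flat\geq\det\xi^\flat-2\kappa|\xi||\zeta|\geq\det\xi^\flat-\kappa|\xi+\zeta|^2.
$$
As $(ZR)^\flat=Z$, it follows that $\widehat L_x(ZR)\geq1+\det Z$ for all $Z\in\mathbb M^{2\times2}$. The determinant is a null Lagrangian, so $\mathcal Q\widehat L_x(0)\geq1$ a.e.

On the other hand, consider the smooth maps $u_\ell:=\ell\chi_0(r)(\cos\tau,\sin\tau)$, which tend to $0$ uniformly as $\ell\to0$. By \eqref{phase},
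$$
Z_1u_\ell=\chi_0'(r)(\cos\tau,\sin\tau),\qquad Z_2u_\ell=r\chi_0(r)(-\sin\tau,\cos\tau).
$$
So $|\nabla_hu_\ell|\leq1$. Moreover, $\det\nabla_hu_\ell=r\chi_0\chi_0'$ converges weakly$^*$ in $L^\infty(K)$ to $\int_0^1r\chi_0\chi_0'\,dr=-\gamma$.

Set $w_\ell:=u_\ell\circ\Psi^{-1}$. Since $RR^T={\rm Id}+b\otimes b$, \eqref{transplant} gives $|\nabla_pw_\ell|\leq1$ and
$$
\det(\nabla_pw_\ell)^\flat\circ\Psi=\frac{\det\nabla_hu_\ell}{1+|b|^2}.
$$
Therefore, at $x=\Psi(q)$,
$$
\widehat L_x(\nabla_pw_\ell(x))\leq L(\nabla_pw_\ell(x))\leq1+2\kappa+4\kappa^2+\det\nabla_hu_\ell(q).
$$
Note that $2\kappa+4\kappa^2\leq\gamma/2$. Integrating and letting $\ell\to0$, we obtain $J(0;A)\leq(1-\gamma/2)\mu(A)$ for every $A\in\mathcal O(X)$. By \eqref{Jrep},
$$
\overline L_x(0)\leq1-\frac\gamma2<1\leq\mathcal Q\widehat L_x(0)\quad\hbox{for $\mu$-a.e. }x.\quad\blacksquare
$$

\end{document}
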